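\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}{Assumption}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}

\title[The Monotone CLT in Total Variation]{The Monotone Central Limit Theorem in Total Variation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Monotone independence, total variation, Berry--Esseen bounds, entropic CLT, arcsine law, renewal decomposition}
\subjclass[2020]{46L53, 60F05, 30D05}

\begin{document}

\begin{abstract}
We show that the monotone central limit theorem holds in total variation if and only if the common law of the summands is not singular. This covers the whole strict domain of attraction of the arcsine law and is the monotone counterpart of Prokhorov's theorem. Under fourth moment assumptions, we prove a Berry--Esseen bound in total variation of the optimal order $n^{-1/4}$ for summands that need not be identically distributed. For identically distributed summands with unit variance and third moment $m_3$, the distance equals $2^{5/4}\pi^{-1}|m_3|^{1/2}n^{-1/4}+O(n^{-1/2}\log n)$, and the remainder is sharp. As applications, we obtain the entropic central limit theorem and the convergence of densities in $L^s$ for $s<2$. The proofs rest on a renewal decomposition of monotone convolutions.
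\end{abstract}

\maketitle

\section{Introduction}

Each of the five natural notions of independence classified by Muraki \cite{Mur03} has its own central limit theorem. Once weak convergence is known, one asks how fast it is and in how strong a sense it holds. For tensor independence, Prokhorov \cite{Pro} showed that the CLT holds in total variation exactly when some convolution power has an absolutely continuous component. Sirazhdinov and Mamatov \cite{SM} found the exact rate, and Barron \cite{Bar} proved the convergence of entropies. For free independence, the densities converge with no regularity assumption. This is the superconvergence of Bercovici and Voiculescu \cite{BV95}; see also \cite{Wan10,CG}. The Boolean limit consists of two atoms, so it has no density to approximate. For recent sharp Berry--Esseen bounds in the free and Boolean cases, see \cite{MSa,MSb}.

This paper treats the remaining case of monotone, or equivalently antimonotone, independence. Here the limit is the arcsine law \cite{Mur01}. Its strict domain of attraction was determined by Wang \cite{Wan14} and by Anshelevich and Williams \cite{AW}. Arizmendi, Salazar and Wang \cite{ASW} obtained, in the Kolmogorov distance, the rate $n^{-1/8}$ under a fourth moment and the optimal rate $n^{-1/4}$ under a sixth moment. Arizmendi, Banna and Tseng \cite{ABT} developed a Lindeberg method for operator-valued summands that need not be identically distributed. In the scalar-valued monotone case it gives the rate $n^{-1/14}$ in the L\'evy distance under fourth moments. To our knowledge, no convergence theorem in total variation was known.

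The difficulty is that monotone convolution does not regularize. All powers of a singular law are singular. Even for a non-singular law, the normalized sums may give no mass to a family of intervals that becomes dense. The estimates in the works above concern Cauchy transforms away from the real axis, and by themselves they cannot detect either phenomenon.

Our main results, stated in Section \ref{sec:statements}, show that singularity is the only obstruction to convergence in total variation, and they give the optimal rate. They are proved in Section \ref{sec:proofs}. In Section \ref{sec:entropy} we deduce entropic and local limit theorems. Section \ref{sec:examples} contains two examples: one shows that our remainder term is sharp, and the other that the criterion fails for stable limits of index less than $1$. All our results are scalar-valued.

Our approach uses the Markov chain of Letac and Malouche \cite{LM}, whose marginals are monotone convolutions and which Wang and Wendler \cite{WW} applied to the law of large numbers. If the summands are not singular, Harnack's inequality gives a minorization of its transition operator. We can then apply the splitting technique of Athreya and Ney \cite{AN} and Nummelin \cite{Num}. The key point is that the time since the last regeneration is essentially determined by the position $x$ of the chain: it is close to $x^2/2$. This gives a pointwise lower bound on the density, which is all that total variation requires. To follow orbits of Cauchy transforms we pass to their squares, as in \cite{Wan14,ASW}.

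\subsection{Statement of results}\label{sec:statements}

We write $\rhd$ for monotone convolution, $D_c$ for the push-forward by $x\mapsto cx$, and $\dtv(\mu,\nu)=\sup_B|\mu(B)-\nu(B)|$. The arcsine law of variance $t$ and its density are both denoted by
\[
\gamma_t(x)=\frac{1}{\pi\sqrt{2t-x^2}}\,\mathbf 1_{\{x^2<2t\}},\qquad \gamma=\gamma_1 .
\]
Let $\mu$ be a probability measure on $\R$, and let $p$ be the density of its absolutely continuous part. We set
\[
\theta(\mu)=\int_\R\min\{p(x),1\}\,dx,
\]
so that $\mu$ is singular if and only if $\theta(\mu)=0$. The $k$-th moment of $\mu$ is denoted by $m_k$.

\begin{theorem}[Convergence in total variation]\label{thm:tv}
Suppose that $\nu_n=D_{1/a_n}\mu^{\rhd n}$ converges weakly to $\gamma$ for some constants $a_n>0$.
\begin{enumerate}
\item[(i)] If $\mu$ is not singular, then $\dtv(\nu_n,\gamma)\to0$.
\item[(ii)] If $\mu$ is singular, then $\dtv(\nu_n,\gamma)=1$ for all $n$.
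\end{enumerate}
\end{theorem}

The hypothesis holds with $a_n=\sqrt n$ for every law with mean $0$ and variance $1$. It also holds for some laws of infinite variance; see Theorem \ref{thm:weak}. For quantitative statements we assume the following.

\begin{assumption}\label{A}
The probability measures $\mu_1,\dots,\mu_n$ have mean zero, their fourth moments are at most $M<\infty$, and $\theta(\mu_k)\ge\theta>0$ for all $k$.
\end{assumption}

\begin{theorem}[Berry--Esseen bound]\label{thm:BE}
Under Assumption \ref{A}, let $\tau$ be the sum of the variances. Then
\[
\dtv\big(D_{1/\sqrt\tau}(\mu_1\rhd\dots\rhd\mu_n),\gamma\big)\le C\,n^{-1/4},
\]
where $C$ depends only on $M$ and $\theta$.
\end{theorem}

Total variation dominates the L\'evy and Kolmogorov distances. For uniformly non-singular summands, Theorem \ref{thm:BE} therefore improves the scalar-valued monotone bound of \cite{ABT} in both the metric and the rate. The next theorem shows that the exponent is optimal, and that the leading constant depends only on the third moment.

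\begin{theorem}[Exact rate]\label{thm:exact}
Let $\mu$ be a non-singular law with mean $0$, variance $1$ and $m_4<\infty$, and let $\nu_n=D_{1/\sqrt n}\mu^{\rhd n}$. There is a constant $C$, depending only on $m_4$ and $\theta(\mu)$, such that for all $n\ge2$,
\begin{equation}\label{eq:shifted}
\dtv\big(\nu_n,\gamma(\,\cdot-m_3/\sqrt n)\big)\le C\,\frac{\log n}{\sqrt n}
\end{equation}
and
\begin{equation}\label{eq:exact}
\Big|\dtv(\nu_n,\gamma)-\frac{2^{5/4}}{\pi}\,\frac{|m_3|^{1/2}}{n^{1/4}}\Big|\le C\,\frac{\log n}{\sqrt n}.
\end{equation}
The order $n^{-1/2}\log n$ cannot be improved, even for symmetric laws with compact support.
\end{theorem}

Finally, let $h(\nu)=-\int f\log f$ if $\nu$ has a density $f$, and let $h(\nu)=-\infty$ otherwise.

\begin{theorem}[Entropic and local limit theorems]\label{thm:entropy}
Let $\mu$ have mean $0$ and variance $1$, and let $\nu_n=D_{1/\sqrt n}\mu^{\rhd n}$.
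\begin{enumerate}
\item[(i)] If $h(\nu_{n_0})>-\infty$ for some $n_0$, then $h(\nu_n)\to h(\gamma)$.
\item[(ii)] If $\nu_{n_0}$ has a bounded density for some $n_0$, then the density of $\nu_n$ converges to $\gamma$ in $L^s(\R)$ for every $1\le s<2$.
\end{enumerate}
\end{theorem}

The range in (ii) is the largest possible, since $\gamma\notin L^2$.

\section{Preliminaries}

\subsection{Monotone convolution}

For a finite positive measure $\rho$, let $G_\rho(z)=\int(z-t)^{-1}\rho(dt)$ on the upper half-plane $\C^+$. For a probability measure $\mu$, let
\[
F_\mu=1/G_\mu,\qquad K_\mu(z)=z-F_\mu(z).
\]
The functions $F_\mu$ are exactly the analytic self-maps of $\C^+$ with $F(iy)/(iy)\to1$ as $y\to\infty$, and they satisfy $\Im F(z)\ge\Im z$. Weak convergence of probability measures is equivalent to locally uniform convergence of these functions \cite{BV93,Maa}. Monotone convolution is given by $F_{\mu\rhd\nu}=F_\mu\circ F_\nu$ \cite{Fra}, and $F_{\gamma_t}(z)=\sqrt{z^2-2t}$.

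When $\mu$ is fixed, we write $F=F_\mu$ and $K=K_\mu$. We denote by $F_n$ the $n$-th iterate of $F$, and by $p_n$ the density of the absolutely continuous part of $\mu^{\rhd n}$.

By \cite[Proposition 2.2]{Maa}, $\mu$ has mean zero and variance $v$ if and only if $K=G_\sigma$ for a positive measure $\sigma$ of mass $v$. If moreover $m_4<\infty$, the expansions at infinity give
\begin{equation}\label{eq:sigma}
\int t\,\sigma(dt)=m_3,\qquad \int t^2\sigma(dt)=m_4-v^2 .
\end{equation}

The next statement combines \cite[Theorem 1.3]{AW} with the classical description of the domain of attraction of the normal law \cite{Fel}. See also \cite{Wan14}, and \cite[Section 3]{SH} for a repair of one step in \cite{AW}. Put $V(x)=\int_{[-x,x]}t^2\mu(dt)$.

\begin{theorem}\label{thm:weak}
For constants $a_n>0$, the following are equivalent:
\begin{enumerate}
\item[(a)] $D_{1/a_n}\mu^{\rhd n}\to\gamma$ weakly;
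\item[(b)] $nK(a_nz)/a_n\to1/z$ locally uniformly on $\C^+$;
\item[(c)] $\mu$ has mean zero, $V$ is slowly varying, $a_n\to\infty$ and $nV(a_n)/a_n^2\to1$.
\end{enumerate}
In this case $(a_n)$ is regularly varying of index $1/2$.
\end{theorem}

For regular variation and Karamata's theorems we refer to \cite{BGT}.

\subsection{Poisson integrals and the transition operator}

Let $\M$ be the cone of positive measures $\rho$ with $\int(1+t^2)^{-1}\rho(dt)<\infty$. We identify a function $f\ge0$ with the measure $f\,dx$, and write $|B|$ for the Lebesgue measure of $B$. For $\rho\in\M$, let
\[
\hat\rho(z)=\int P_z(t)\,\rho(dt),\qquad P_z(t)=\frac{\Im z}{\pi|z-t|^2}.
\]
We use the following standard facts \cite{CMR,Gar}. The absolutely continuous part of $\rho$ has density $\lim_{y\downarrow0}\hat\rho(x+iy)$ almost everywhere. For a probability measure $\mu$, the function $G_\mu$ has finite non-zero nontangential limits $G_\mu(x)$ almost everywhere, and
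\begin{equation}\label{eq:weaktype}
|\{x:|G_\mu(x)|>u\}|\le C_0/u\qquad(u>0)
\end{equation}
with an absolute constant $C_0$. If $\nu$ is a probability measure whose absolutely continuous part has density $f$, then
\begin{equation}\label{eq:tvformula}
\dtv(\nu,\gamma_t)=\int(\gamma_t-f)_+\,dx .
\end{equation}

For $\rho\in\M$, the function $\hat\rho\circ F$ is non-negative and harmonic, and it is $o(y)$ at $z=iy$ as $y\to\infty$. By the Herglotz representation, there is a unique $T\rho\in\M$ with
\[
\widehat{T\rho}=\hat\rho\circ F .
\]
This is the transition operator of the chain in \cite{LM}; in function theory it goes back to Aleksandrov, see \cite{CMR}. The operator $T$ is countably additive and positively homogeneous, and
\[
T1=1,\qquad T^n\delta_0=\mu^{\rhd n}.
\]
It preserves the mass of a finite measure, since that mass is $\lim_{y\to\infty}\pi y\hat\rho(iy)$ and $F(iy)\sim iy$. As $T1=1$, it maps densities bounded by a constant to densities bounded by the same constant. Hence it also maps integrable densities to integrable densities.

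\begin{lemma}\label{lem:support}
For every $n$, we have $|\{p_n>0\}|\le n\,|\{p>0\}|$.
\end{lemma}

\begin{proof}
Let $B_n$ be the set where $F_n$ has a nontangential limit in $\C^+$. It equals $\{p_n>0\}$ up to a null set. For almost every $x\in B_{n+1}\setminus B_1$, the limit $F(x)$ is a real number, and $F_n$ tends to $F_{n+1}(x)\in\C^+$ along the curve $y\mapsto F(x+iy)$, which ends at $F(x)$. By Lindel\"of's theorem, $F(x)\in B_n$.

If $E\subset\R$ is open, then $T\mathbf 1_E=1$ almost everywhere on $\{x:F(x)\in E\}$, so this set has measure at most $|E|$. By outer regularity, $|B_{n+1}\setminus B_1|\le|B_n|$, and the claim follows by induction.
\end{proof}

\section{Proof of the main results}\label{sec:proofs}

\subsection{The renewal decomposition}

We start with the minorization.

\begin{lemma}\label{lem:minor}
Let $\theta(\mu)\ge\theta>0$ and $\zeta\in\C^+$. There are $c,R>0$ and a set $A\subset[-R,R]$ with $|A|\ge\theta/8$ such that $g=c\mathbf 1_A$ satisfies
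\[
T\rho\ge\hat\rho(\zeta)\,g\qquad\text{for all }\rho\in\M .
\]
If $m_2<\infty$, then $c$ and $R$ depend only on $\theta$, on an upper bound for $m_2$, and on a compact subset of $\C^+$ containing $\zeta$.
\end{lemma}

\begin{proof}
Choose $R$ with $\mu(\{|x|>R\})\le\theta/2$, using Chebyshev's inequality if $m_2<\infty$. Then $\int_{-R}^R\min\{p,1\}\ge\theta/2$, so the set of $x\in[-R,R]$ with $p(x)\ge\theta/(8R)$ has measure at least $\theta/4$. By \eqref{eq:weaktype}, it contains a set $A$ with $|A|\ge\theta/8$ on which $|G_\mu|\le8C_0/\theta$.

Since $\Im G_\mu(x)=-\pi p(x)$, the values $F(x)$ for $x\in A$ lie in a compact subset of $\C^+$ depending only on $\theta$ and $R$. On $A$, the absolutely continuous part of $T\rho$ has density $\hat\rho(F(x))$. By Harnack's inequality this is at least $c\hat\rho(\zeta)$.
\end{proof}

Fix $\zeta$ and $g$ as in the lemma, and put $\kappa=\int g$ and $\zeta_k=F_k(\zeta)$. Define
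\[
Q\rho=T\rho-\hat\rho(\zeta)\,g,\qquad q_j=Q^jg,\qquad \phi_n=Q^n1 .
\]
The operator $Q$ maps $\M$ into $\M$ and is additive and positively homogeneous. It is therefore monotone, and $Q^n\le T^n$. One may think of $q_j(x)$ as the probability that the chain, observed at $x$, last regenerated $j$ steps earlier.

\begin{proposition}\label{prop:renewal}
For $\rho\in\M$ and $n\ge1$,
\begin{equation}\label{eq:renewal}
T^n\rho=Q^n\rho+\sum_{j<n}\hat\rho(\zeta_{n-1-j})\,q_j .
\end{equation}
In particular,
\begin{equation}\label{eq:basic}
\phi_n+\sum_{j<n}q_j=1,\qquad p_n\ge\sum_{j<n}P_{\zeta_{n-1-j}}(0)\,q_j .
\end{equation}
Moreover, with $U_n=\sum_{k<n}\hat g(\zeta_k)$,
\begin{equation}\label{eq:tails}
\hat\phi_n(\zeta)\le\frac1{1+U_n},\qquad \int q_n\le\frac{\kappa}{U_n}.
\end{equation}
\end{proposition}

\begin{proof}
Since $T^{n+1}\rho=Q(T^n\rho)+\hat\rho(\zeta_n)g$, the identity \eqref{eq:renewal} follows by induction. The choices $\rho=1$ and $\rho=\delta_0$ give \eqref{eq:basic}. The choice $\rho=g$ gives
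\begin{equation}\label{eq:first}
\hat g(F_k(z))=\hat q_k(z)+\sum_{j<k}\hat g(\zeta_{k-1-j})\,\hat q_j(z).
\end{equation}
Taking $z=\zeta$ and summing over $k<n$, we get $U_n\le(1+U_n)(1-\hat\phi_n(\zeta))$. This is the first bound in \eqref{eq:tails}. For the second, note that $\int q_j$ is non-increasing in $j$. Comparing masses in \eqref{eq:renewal} with $\rho=g$ then gives $\kappa\ge U_n\int q_n$.
\end{proof}

\subsection{Convergence in total variation}

We first locate the orbit of a suitable base point; compare \cite{Wan14,ASW}. Let $S=\{w\in\C^+:\Im w\ge|\Re w|\}$. A point $w\in\C^+$ lies in $S$ exactly when $\Re(-w^2)\ge0$.

\begin{lemma}\label{lem:base}
Under the conditions of Theorem \ref{thm:weak}, if $\zeta=iy_0$ with $y_0$ large enough, then $\zeta_k/a_k\to i\sqrt2$.
\end{lemma}

\begin{proof}
For $w\to\infty$ in $S$, choose $n$ with $a_n/|w|\to1$. Conditions (b) and (c) give $wK(w)\sim a_n^2/n\sim V(|w|)$. Hence
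\[
-\tfrac12F(w)^2=-\tfrac12w^2+wK(w)-\tfrac12K(w)^2=-\tfrac12w^2+V(|w|)(1+o(1)).
\]
Choose $y_0$ so that $V(y_0/2)>0$ and the term $o(1)$ has modulus at most $1/2$ for $|w|\ge y_0$. Put $Z_k=-\zeta_k^2/2$. By induction, $\zeta_k\in S$ and $\Re Z_k$ increases from $y_0^2/2$ to infinity. The increments of $\Im Z_k$ are negligible compared with those of $\Re Z_k$.

With $b_k=\sqrt{\Re Z_k}$, it follows that $\zeta_k\sim i\sqrt2\,b_k$ and $b_{k+1}^2-b_k^2\sim V(b_k)$. Therefore
\[
k\sim\int_{b_0^2}^{b_k^2}\frac{ds}{V(\sqrt s)}\sim\frac{b_k^2}{V(b_k)},
\]
by Karamata's theorem. We also have $k\sim a_k^2/V(a_k)$, and $x^2/V(x)$ is regularly varying of index $2$. Thus $b_k\sim a_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tv}]
Part (ii) follows from Lemma \ref{lem:support}. For (i), take $\zeta$ as in Lemma \ref{lem:base} and $g$ as in Lemma \ref{lem:minor}. Then
\begin{equation}\label{eq:u}
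P_{\zeta_k}(0)\sim\frac1{\pi\sqrt2\,a_k},\qquad \hat g(\zeta_k)\sim\frac{\kappa}{\pi\sqrt2\,a_k}.
\end{equation}
For $\lambda>0$, put $f_{n,\lambda}(x)=\sum_je^{-\lambda j/n}q_j(a_nx)$, which takes values in $[0,1]$. Taking generating functions in \eqref{eq:first}, we obtain
\begin{equation}\label{eq:ratio}
\hat f_{n,\lambda}(z)=\frac{\sum_ke^{-\lambda k/n}\,\hat g(F_k(a_nz))}{1+e^{-\lambda/n}\sum_ke^{-\lambda k/n}\,\hat g(\zeta_k)} .
\end{equation}
By \eqref{eq:u} and regular variation, the denominator is asymptotic to $(n/a_n)\kappa/\sqrt{2\pi\lambda}$. Here we use that $n/a_n\to\infty$.

For $t>0$ we have $a_{\lfloor nt\rfloor}/a_n\to\sqrt t$, so $F_{\lfloor nt\rfloor}(a_nz)/a_n\to\sqrt{z^2-2t}$. Consequently
\[
a_n\,\hat g\big(F_{\lfloor nt\rfloor}(a_nz)\big)\to\kappa\,\hat\gamma_t(z),
\]
and the left side is at most $\kappa/(\pi\Im z)$. By dominated convergence, the numerator in \eqref{eq:ratio} is asymptotic to $(n/a_n)\kappa\int_0^\infty e^{-\lambda t}\hat\gamma_t(z)\,dt$. Now
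\[
\int_0^\infty e^{-\lambda t}\gamma_t(x)\,dt=\frac{e^{-\lambda x^2/2}}{\sqrt{2\pi\lambda}} .
\]
So $\hat f_{n,\lambda}$ converges pointwise to the Poisson integral of $e^{-\lambda x^2/2}$. The Poisson kernels span a dense subspace of $L^1$, and hence $f_{n,\lambda}\to e^{-\lambda x^2/2}$ in the weak$^*$ topology of $L^\infty$.

Let $J\subset(-\sqrt2,\sqrt2)$ be a compact interval, and set $q_\infty=1-\sum_{j<\infty}q_j$. Using $\lambda=1$ and $\lambda=2$, we get
\begin{multline}\label{eq:variance}
\int_J\sum_{j\le\infty}q_j(a_nx)\big(e^{-j/n}-e^{-x^2/2}\big)^2dx\\
=\int_J\big(f_{n,2}-2e^{-x^2/2}f_{n,1}+e^{-x^2}\big)\,dx\longrightarrow0 .
\end{multline}
Let $\epsilon>0$ be such that $x^2/2\le1-2\epsilon$ on $J$. Let $\beta_n(x)$ be the sum of $q_j(a_nx)$ over those $j$ with $|j/n-x^2/2|\le\epsilon$. By \eqref{eq:variance}, $\int_J(1-\beta_n)\to0$. For these $j$ we have
\[
\epsilon n-1\le n-1-j\le n(1+\epsilon-x^2/2).
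\]
Thus \eqref{eq:basic}, \eqref{eq:u} and the uniform convergence theorem for regularly varying sequences give
\[
a_np_n(a_nx)\ge(1-o(1))\,\gamma_{1+\epsilon}(x)\,\beta_n(x),
\]
with $o(1)$ uniform in $x\in J$. By \eqref{eq:tvformula},
\[
\limsup_n\dtv(\nu_n,\gamma)\le\gamma(\R\setminus J)+\int_J(\gamma-\gamma_{1+\epsilon})\,dx .
\]
Let $\epsilon\to0$, and then let $J$ increase to $(-\sqrt2,\sqrt2)$.
\end{proof}

\subsection{Estimates under a fourth moment}

In the rest of Section \ref{sec:proofs}, the constants $c,C>0$ depend only on $M$ and $\theta$, and $\asymp$ means equality up to such constants. Under Assumption \ref{A}, the variances $v_k$ satisfy $v_0:=\theta^3/12\le v_k\le\sqrt M$. The lower bound holds because a density bounded by $1$ and of mass at least $\theta$ has second moment at least $\theta^3/12$.

Consider a centered law of variance $v$ with $m_4\le M$. Let $\sigma$ be as in \eqref{eq:sigma}, and let $\Gamma$ be the Cauchy transform of $\omega(dt)=t^2\sigma(dt)$. Then $wK(w)=v+(m_3+\Gamma(w))/w$, and so
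\begin{equation}\label{eq:square}
\frac{F(w)^2}2=\frac{w^2}2-v-\frac{m_3+\Gamma(w)}w+\frac{K(w)^2}2 .
\end{equation}
Since $|\Gamma(w)|\le M/\Im w$, it follows that
\begin{equation}\label{eq:crude}
\Big|\frac{F(w)^2}2-\frac{w^2}2+v\Big|\le\frac{C}{|w|}+\frac{C}{|w|\Im w}
\qquad\text{if }|w|\ge1\text{ and }|w|\Im w\ge1 .
\end{equation}
For a sequence of laws $\mu_k$ and $j\le k$, write
\[
t_k=v_1+\dots+v_k,\qquad F_{j,k}=F_{\mu_k}\circ\dots\circ F_{\mu_{j+1}},
\]
with $t_0=0$ and $F_{k,k}=\mathrm{id}$.

\begin{lemma}\label{lem:base4}
There is a point $\zeta=iy_0$, depending only on $M$ and $v_0$, with the following property. If the $\mu_k$ are centered, with variances at least $v_0$ and fourth moments at most $M$, then $F_{j,k}(\zeta)=i\sqrt{2(t_k-t_j)}+O(1)$. In particular, for each $R$ there is $C_R$ such that
\begin{equation}\label{eq:lowerP}
P_{F_{j,k}(\zeta)}(x)\ge\frac1{\pi\sqrt{2(t_k-t_j)}+C_R}\qquad(|x|\le R).
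\end{equation}
\end{lemma}

\begin{proof}
For $w\in S$ with $|w|\ge y_0$ and $y_0$ large, the error in \eqref{eq:crude} is at most $C/|w|\le v_0/2$. Put $Z_k=-F_{j,k}(\zeta)^2/2$ and $t=t_k-t_j$. By induction, the orbit stays in $S$ and $\Re Z_k\ge(y_0^2+t)/2$. Summing the errors gives $Z_k=t+O(1+\sqrt t)$, which proves the first claim. For the second, use $1/P_w(x)=\pi\Im w+\pi(\Re w-x)^2/\Im w$ and $\Im F_{j,k}(\zeta)\ge y_0$.
\end{proof}

The next lemma turns the renewal decomposition into a bound on the integrand of \eqref{eq:tvformula}. Given $\tau>0$, write $\varrho=\varrho(x)=\tau-x^2/2$, so that $\gamma_\tau=1/(\pi\sqrt{2\varrho})$ where $\varrho>0$.

\begin{lemma}\label{lem:deficit}
Let $\phi,q_j\ge0$ satisfy $\phi+\sum_jq_j=1$, and let $t_j\le\tau$. Suppose that
\[
f\ge\sum_j\frac{q_j}{\pi\sqrt{2(\tau-t_j)}+C}.
\]
Then, wherever $\varrho>0$,
\begin{equation}\label{eq:deficit}
(\gamma_\tau-f)_+\le\gamma_\tau\Big[\phi+\frac C{\sqrt\varrho}+\sum_jq_j\min\Big\{1,\frac{(x^2/2-t_j)_+}{\varrho}\Big\}\Big].
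\end{equation}
\end{lemma}

\begin{proof}
Put $d=(x^2/2-t_j)_+$, so that $\tau-t_j\le\varrho+d$. The coefficient of $q_j$ in the lower bound for $f$ is at least $\gamma_\tau\sqrt\varrho/(\sqrt{\varrho+d}+C)$. Moreover, $1-\sqrt\varrho/(\sqrt{\varrho+d}+C)$ is at most $1$ and at most $d/\varrho+C/\sqrt\varrho$.
\end{proof}

We will integrate \eqref{eq:deficit} over the intervals
\[
I(l,L)=\{x>0:\ l\le x^2/2<l+L\},\qquad l\ge L>0 .
\]
Let $z(l,L)=\sqrt{2(l+iL)}$, taken in the first quadrant. Its imaginary part is comparable to $L/\sqrt l$, and its distance to each point of $I(l,L)$ is at most a constant times $L/\sqrt l$. Hence
\begin{equation}\label{eq:window}
\int_{I(l,L)}f\le CL\,l^{-1/2}\,\hat f(z(l,L))\qquad(f\ge0).
\end{equation}
We give all arguments for $x>0$. For $x<0$, reflect in the imaginary axis. We also record that, for $0<u\le\tau$,
\begin{equation}\label{eq:ends}
\gamma_\tau(\{x^2/2\le u\})=\gamma_\tau(\{\varrho\le u\})=\frac2\pi\arcsin\sqrt{u/\tau}\le\sqrt{u/\tau}.
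\end{equation}

\subsection{The Berry--Esseen bound}

Assumption \ref{A} does not depend on the order of the measures, so we may study $\mu_n\rhd\dots\rhd\mu_1$, whose reciprocal Cauchy transform is $F_{0,n}$. Take $\zeta$ from Lemma \ref{lem:base4}, and let $T_k,g_k,Q_k$ be associated with $\mu_k$ as above. Put
\[
T_{j,k}=T_{j+1}\cdots T_k,\qquad \phi_{j,k}=Q_{j+1}\cdots Q_k1,\qquad q_j=Q_1\cdots Q_{j-1}g_j .
\]
Then $\widehat{T_{j,k}\rho}=\hat\rho\circ F_{j,k}$, and the law in question is $T_{0,n}\delta_0$. The induction that proves \eqref{eq:basic} now gives
\begin{equation}\label{eq:basicN}
\phi_{0,n}+\sum_{j=1}^nq_j=1,\qquad T_{0,k}\delta_0\ge\sum_{j=1}^kP_{F_{j,k}(\zeta)}(0)\,q_j .
\end{equation}
For $a<k\le b$ we have
\[
T_{a,k}\phi_{k,b}-T_{a,k-1}\phi_{k-1,b}=\hat\phi_{k,b}(\zeta)\,T_{a,k-1}g_k\ge0 .
\]
Summing over $k$, evaluating the Poisson integrals at $\zeta$ and using \eqref{eq:lowerP}, we obtain
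\begin{equation}\label{eq:lastexit}
\phi_{a,b}\le T_{a,k}\phi_{k,b},\qquad \sum_{k=a+1}^b\frac{\hat\phi_{k,b}(\zeta)}{\sqrt{t_k-t_a}}\le C .
\end{equation}

\begin{lemma}\label{lem:track}
There is a constant $\Lambda$ with $\Lambda\sqrt{v_0}\ge2+2\sqrt M$ such that, whenever $a<b$ and $l\ge L\ge\Lambda\sqrt{t_b-t_a}$,
\[
\Big|\tfrac12F_{a,k}(z(l,L))^2-\big(l-(t_k-t_a)+iL\big)\Big|\le\frac L2\qquad(a\le k\le b).
\]
\end{lemma}

\begin{proof}
Suppose that the bound holds up to a given index. At these indices, the points $w_k=F_{a,k}(z(l,L))$ satisfy
\[
|w_k|\Im w_k\ge L/2,\qquad |w_k|^2\ge c\big(|l-(t_k-t_a)|+L\big).
\]
The $t_k$ are $v_0$-separated. So the errors in \eqref{eq:crude} add up to at most $C\sqrt{t_b-t_a}+C(t_b-t_a)/L$, with $C$ independent of $\Lambda$. This is at most $L/2$ if $\Lambda$ is large, so the bound holds at the next index.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:BE}]
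Since $\tau=t_n\asymp n$, it suffices to prove $\dtv(T_{0,n}\delta_0,\gamma_\tau)\le C\tau^{-1/4}$ for large $\tau$. Lemma \ref{lem:deficit} applies with $\phi=\phi_{0,n}$, by \eqref{eq:basicN} and \eqref{eq:lowerP}. We estimate the terms of \eqref{eq:deficit} in three steps.

\medskip\noindent
\textbf{Step 1.} We claim that, for all $a<b$,
\begin{equation}\label{eq:step1}
\int_{\{x^2/2\le t_b-t_a\}}\phi_{a,b}\le C(t_b-t_a)^{1/4}.
\end{equation}
Let $L=\Lambda\sqrt{t_b-t_a}$, and consider the intervals $I(l,L)$ with $l=L,2L,\dots$ and $l+L\le t_b-t_a$. They cover the positive part of the domain of integration, up to a set of length at most $C\sqrt L$.

For each such $l$, at least $cL$ indices $k$ satisfy $l<t_k-t_a\le l+L$. For these indices, Lemma \ref{lem:track} shows that $w=F_{a,k}(z(l,L))$ satisfies $|w|\asymp\Im w\asymp\sqrt L$. It follows that $P_w\le C\sqrt L\,P_\zeta$. By \eqref{eq:lastexit},
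\[
\hat\phi_{a,b}(z(l,L))\le\hat\phi_{k,b}(w)\le C\sqrt L\,\hat\phi_{k,b}(\zeta).
\]
Averaging over these $k$ and using \eqref{eq:window}, we get
\[
\int_{I(l,L)}\phi_{a,b}\le C\sqrt L\sum_{k:\ l<t_k-t_a\le l+L}\frac{\hat\phi_{k,b}(\zeta)}{\sqrt{t_k-t_a}} .
\]
Summing over $l$ and using \eqref{eq:lastexit} again proves \eqref{eq:step1}.

\medskip\noindent
\textbf{Step 2.} From now on $L=\Lambda\sqrt\tau$. We claim that
\begin{equation}\label{eq:step2}
\int\gamma_\tau\,\phi_{0,n}\le C\tau^{-1/4}.
\end{equation}
The region $\varrho\ge\tau/2$ is handled by \eqref{eq:step1}, and the region $\varrho\le16L$ by \eqref{eq:ends}. The rest is covered by the intervals
\[
W_r=I(\tau-2r,r)=\{x>0:r<\varrho\le2r\},\qquad r=\tau/4,\tau/8,\dots,\quad r\ge8L .
\]
Fix $r$. Let $a$ be the largest index with $t_a\le\tau-4r$, and put $\tau'=\tau-t_a$. Then $4r\le\tau'\le4r+L$. With $E=\{y:y^2/2\le\tau'\}$, we have by \eqref{eq:lastexit}
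\[
\phi_{0,n}\le T_{0,a}(\phi_{a,n}\mathbf 1_E)+T_{0,a}\mathbf 1_{\R\setminus E}.
\]

For the first term, apply Lemma \ref{lem:track} with $r$ in place of $L$. It shows that $w=F_{0,a}(z(\tau-2r,r))$ has $\Im w\ge c\sqrt r$. By \eqref{eq:step1}, the Poisson integral of $\phi_{a,n}\mathbf 1_E$ at $w$ is at most $Cr^{1/4}/\sqrt r$. By \eqref{eq:window}, the integral of the first term over $W_r$ is at most $C\tau^{-1/2}r^{3/4}$.

For the second term, cover $W_r$ by at most $2r/L$ intervals $I(l,L)$ with $\tau-2r\le l\le\tau-r$. By Lemma \ref{lem:track}, the point $w=F_{0,a}(z(l,L))$ satisfies
\[
|w|^2/2\le\tau'-r/2,\qquad (\Re w)^2\ge2r,\qquad \Im w\le CL/\sqrt r .
\]
Its distance to $\R\setminus E$ is at least $c\sqrt r$, so the Poisson integral of $\mathbf 1_{\R\setminus E}$ at $w$ is at most $CL/r$. By \eqref{eq:window}, the integral of the second term over $W_r$ is at most $C\tau^{-1/2}L$.

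Since $\gamma_\tau\le r^{-1/2}$ on $W_r$, we obtain
\[
\int_{W_r}\gamma_\tau\phi_{0,n}\le C\tau^{-1/2}\big(r^{1/4}+Lr^{-1/2}\big).
\]
Summing over the dyadic values of $r$ proves \eqref{eq:step2}.

\medskip\noindent
\textbf{Step 3.} Consider the intervals $I(l,L)$ with $l=L,2L,\dots$ and $r:=\tau-l\ge2L$. By \eqref{eq:ends}, the part of the positive half-line that they do not cover has $\gamma_\tau$-measure at most $C\tau^{-1/4}$. On these intervals $\varrho\ge r/2\ge L$, so the term $C/\sqrt\varrho$ in \eqref{eq:deficit} contributes at most $C\tau^{-1/4}$.

It remains to treat the last term. Fix $l$, put $z=z(l,L)$, and let $2L\le u\le l$. Let $k$ be the largest index with $l-t_k\ge u$. Lemma \ref{lem:track} gives $P_{F_{0,k}(z)}(0)\le CLu^{-3/2}$. If $u\le l-t_j\le2u$, then $j\le k$ and $P_{F_{j,k}(\zeta)}(0)\ge cu^{-1/2}$. Taking Poisson integrals at $z$ in \eqref{eq:basicN}, we find
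\[
\sum_{j:\ u\le l-t_j\le2u}\hat q_j(z)\le CL/u .
\]
We sum this over $u=2L,4L,\dots$, and use $\sum_j\hat q_j(z)\le1$ for the indices with $l-t_j<2L$. This yields
\[
\sum_j\hat q_j(z)\min\Big\{1,\frac{2(l+L-t_j)_+}{r}\Big\}\le C\,\frac Lr\log\frac{2r}L\le C\Big(\frac Lr\Big)^{3/4}.
\]
By \eqref{eq:window}, the last term of \eqref{eq:deficit} therefore contributes at most
\[
C\sum_l\frac{L}{\sqrt{lr}}\Big(\frac Lr\Big)^{3/4}\le C\sqrt{L/\tau}\le C\tau^{-1/4}.
\]
Together with \eqref{eq:step2} and \eqref{eq:tvformula}, this proves the theorem.
\end{proof}

\subsection{The exact rate}

For identically distributed summands we can take $L$ to be a constant, after removing the third moment by a translation.

Let $\mu$ be as in Theorem \ref{thm:exact}, with $M=m_4$ and $\theta=\theta(\mu)$. In this subsection $F$ denotes the conjugated map
\[
F(w)=F_\mu(w+m_3)-m_3 ,
\]
and $K$, $T$, $Q$ refer to it. Then $K=G_\sigma$ for a \emph{centered} probability measure $\sigma$ with second moment at most $M$. So \eqref{eq:square} holds with $v=1$ and without the term $m_3$. The translate of $\mu^{\rhd n}$ by $-m_3$ has Cauchy transform $1/(F_n+m_3)$, so it equals $T^n\delta_{-m_3}$.

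We take $\zeta$ from Lemma \ref{lem:base4}. We obtain $g$, supported in some $[-R,R]$, by applying Lemma \ref{lem:minor} to $\mu$ at the point $\zeta+m_3$ and translating. By \eqref{eq:lowerP} and \eqref{eq:tails},
\begin{equation}\label{eq:phitail}
\hat\phi_k(\zeta)\le Ck^{-1/2}\qquad(k\ge1).
\end{equation}

\begin{lemma}\label{lem:incoming}
There are a constant $L\ge1$ and a compact set $\Omega\subset\C^+$, depending only on $M$ and $\theta$, with the following property. For each $l\ge3L$ there is an integer $N\ge0$ such that $w_j=F_j(z(l,L))$ satisfies
\[
|N-l|\le C\log l,\qquad w_N\in\Omega,\qquad \hat g(w_j)\le C(N-j+1)^{-3/2}\quad(0\le j\le N).
\]
\end{lemma}

\begin{proof}
Write $w_j=x_j+iy_j$, $\xi_j=x_j^2/2$ and $H_j=x_jy_j=\Im(w_j^2/2)$. We take $L\ge20M+4R^2$, and will enlarge it once below. Let $N$ be the first index at which one of the conditions
\[
x_j>2\sqrt L,\qquad L/2\le H_j\le2L
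\]
fails. Both hold at $j=0$, where $H_0=L$.

For $j<N$ we have $y_j<\sqrt L<x_j/2$ and $|\Gamma(w_j)/w_j|\le M/H_j\le1/10$. Since $K(w)=w^{-1}(1+\Gamma(w)/w)$, this gives
\[
\frac{0.7}{x_j}\le x_j-x_{j+1}\le|K(w_j)|\le\frac{1.1}{x_j},\qquad \frac12\le\xi_j-\xi_{j+1}\le2 .
\]
In particular $N\le Cl$.

For real $t$, put $\Delta_j(t)=x_j|w_j-t|$. If $0\le t\le2x_j$, then $x_j|x_j-t|\ge\frac23|\xi_j-t^2/2|$, while $x_jy_j\ge L/2$. For other $t$ we have $\Delta_j(t)\ge x_j^2\ge\xi_j+L$. The numbers $\xi_j$ with $j<N$ are $\frac12$-separated and larger than $2L$. Hence there is an absolute constant $C_1$ such that, for all $t$,
\begin{equation}\label{eq:sums}
\sum_{j<N}\Big(\frac{L}{\Delta_j(t)^2}+\frac L{x_j^4}\Big)\le C_1,\qquad
\sum_{j<N}\Big(\frac1{\Delta_j(t)}+\frac1{x_j^2}\Big)\le C_1\log(N+2).
\end{equation}

We now take imaginary parts in \eqref{eq:square}. For $j<N$,
\begin{align*}
\Big|\Im\frac{\Gamma(w_j)}{w_j}\Big|&\le\frac{|\Im\Gamma(w_j)|}{x_j}+\frac{y_j|\Gamma(w_j)|}{x_j^2}
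\le\int\Big(\frac{2L}{\Delta_j(t)^2}+\frac{2L}{x_j^2\Delta_j(t)}\Big)\omega(dt)\\
&\le4\int\Big(\frac{L}{\Delta_j(t)^2}+\frac L{x_j^4}\Big)\omega(dt).
\end{align*}
Also,
\[
\tfrac12\big|\Im\big(K(w_j)^2\big)\big|=|\Re K(w_j)|\,(y_{j+1}-y_j)\le\frac{y_{j+1}-y_j}{\sqrt L},
\]
and $y_N\le y_{N-1}+|K(w_{N-1})|\le2\sqrt L$. By \eqref{eq:sums}, it follows that $|H_N-L|\le4C_1M+2$.

Choose $L\ge8C_1M+4$. Then the condition on $H_N$ holds, so the condition on $x_N$ must fail. Thus $\sqrt L\le x_N\le2\sqrt L$, and $w_N$ lies in a compact set $\Omega\subset\C^+$ depending only on $L$.

Next we sum \eqref{eq:square} over $j<N$ and use the second bound in \eqref{eq:sums}. This gives $|w_N^2/2-(l+iL)+N|\le C\log l$, and hence $|N-l|\le C\log l$.

Finally, for $j\le N$ we have $x_j\ge2R$ and $\xi_j\ge(L+N-j)/2$. Therefore
\[
\hat g(w_j)\le Cy_j/x_j^2\le Cx_j^{-3}\le C(N-j+1)^{-3/2}.\qedhere
\]
\end{proof}

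\begin{proof}[Proof of \eqref{eq:shifted} and \eqref{eq:exact}]
We may assume that $n$ is large. By \eqref{eq:renewal} with $\rho=\delta_{-m_3}$ and by \eqref{eq:lowerP}, Lemma \ref{lem:deficit} applies to the density $f$ of the absolutely continuous part of $T^n\delta_{-m_3}$. Here $\tau=n$, $t_j=j$ and $\phi=\phi_n$.

Choose $B=C\log n$ so that $L+|N-l|\le B$ in Lemma \ref{lem:incoming} for all $3L\le l\le n$. Consider the intervals $I(l,L)$ with $l=3L,4L,\dots$ and $r:=n-l\ge2B$. By \eqref{eq:ends}, the uncovered part of the positive half-line has $\gamma_n$-measure at most $C\sqrt{B/n}$.

Fix $l$ and put $z=z(l,L)$. We have $\phi_n\le T^N\phi_{n-N}$ and $n-N\ge r/2$. Harnack's inequality on $\Omega$ and \eqref{eq:phitail} give
\[
\hat\phi_n(z)\le\hat\phi_{n-N}(w_N)\le C\hat\phi_{n-N}(\zeta)\le Cr^{-1/2}.
\]
On $I(l,L)$ we have $\varrho\ge r/2$ and $(x^2/2-j)_+\le B+(N-j)_+$. Moreover, $\hat q_j(z)\le\hat g(w_j)$ by \eqref{eq:first}. Lemma \ref{lem:incoming} then gives
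\begin{align*}
\sum_j\hat q_j(z)\min\Big\{1,\frac{2B+2(N-j)_+}{r}\Big\}
&\le\frac{2B}r+C\sum_{d\ge1}d^{-3/2}\min\Big\{1,\frac dr\Big\}\\
&\le\frac{2B}r+\frac C{\sqrt r}.
\end{align*}
By \eqref{eq:deficit} and \eqref{eq:window},
\[
\int_{I(l,L)}(\gamma_n-f)_+\le\frac{C}{\sqrt l}\Big(\frac1r+\frac B{r^{3/2}}\Big).
\]
The sum over $l$ is at most $Cn^{-1/2}\log n$. After rescaling, this proves \eqref{eq:shifted}.

For small $s>0$, the set where $\gamma(x)>\gamma(x-s)$ is $(-\sqrt2,-\sqrt2+s)\cup(s/2,\sqrt2)$, up to endpoints. Therefore
\[
\dtv(\gamma,\gamma(\cdot-s))=2\gamma\big((\sqrt2-s,\sqrt2)\big)-\gamma\big((-s/2,s/2)\big)=\frac{2^{5/4}}\pi\sqrt s+O(s).
\]
Taking $s=|m_3|/\sqrt n$ and using the triangle inequality gives \eqref{eq:exact}.
\end{proof}

The sharpness statement in Theorem \ref{thm:exact} is proved in Section \ref{sec:sharp}.

\section{Entropic and Local Limit Theorems}\label{sec:entropy}

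The renewal decomposition also gives upper bounds on the densities, which is what Theorem \ref{thm:entropy} requires. In this section the constants may depend on $\mu$ and $n_0$.

\begin{proof}[Proof of Theorem \ref{thm:entropy}]
In both cases $\mu^{\rhd n_0}$ has a density $f$, so $\mu$ is not singular by Lemma \ref{lem:support}. Take $\zeta$ as in Lemma \ref{lem:base}, so that $\Im\zeta_k\ge c\sqrt{k+1}$. By \eqref{eq:tails} and \eqref{eq:u},
\[
r_j:=\int q_j\le C(j+1)^{-1/2}.
\]
Put $N=n+n_0$, and write $D\psi(x)=\sqrt N\psi(\sqrt Nx)$. By \eqref{eq:renewal}, the density of $\nu_N$ is
\[
f_N=DQ^nf+Db_n,\qquad b_n=\sum_{j<n}\hat f(\zeta_{n-1-j})\,q_j .
\]
By Theorem \ref{thm:tv}, $f_N\to\gamma$ in $L^1$.

We have $\hat f(\zeta_k)\le C(k+1)^{-1/2}$ and $\sum_jq_j\le1$. For $1\le s<2$, Jensen's inequality gives
\begin{equation}\label{eq:Ls}
\int(Db_n)^s\le C_sN^{(s-1)/2}\sum_{j<n}(n-j)^{-s/2}(j+1)^{-1/2}\le C_s .
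\end{equation}
Next we bound $\epsilon_n=\int Q^nf$. The probability densities $f$ and $g/\kappa$ have finite first moments, and $|P_w'|\le(\Im w)^{-2}$. Hence $|\hat f(\zeta_k)-\hat g(\zeta_k)/\kappa|\le C/(k+1)$. Comparing masses in \eqref{eq:renewal} for $\rho=f$ and for $\rho=g/\kappa$, we obtain for $n\ge2$
\begin{equation}\label{eq:eps}
\epsilon_n\le\frac{r_n}\kappa+C\sum_{j<n}\frac{r_j}{n-j}\le C\,\frac{\log n}{\sqrt n}.
\end{equation}

\medskip\noindent
\textbf{Proof of (ii).} If $f$ is bounded, then $Q^nf\le\|f\|_\infty$. For $s<2$ it follows that
\[
\int(DQ^nf)^s\le C_sN^{(s-1)/2}\epsilon_n\to0 .
\]
With \eqref{eq:Ls}, this shows that $f_N$ is bounded in $L^s$ for every $s<2$. Interpolation with the convergence in $L^1$ proves (ii).

\medskip\noindent
\textbf{Proof of (i).} Let $\Phi(t)=t\log_+t$. Since $f$ has finite variance, the hypothesis means that $\int\Phi(f)<\infty$. Write $f=f'+f''$ with $f'=f\mathbf 1_{\{f\le n\}}$. Then
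\[
\Phi(f_N)\le\Phi(3DQ^nf')+\Phi(3DQ^nf'')+\Phi(3Db_n).
\]
As $Q^nf'\le n$, the integral of the first term is at most $3\epsilon_n\log(3n\sqrt N)$. This tends to zero by \eqref{eq:eps}.

For the second term, apply Jensen's inequality to Poisson integrals and pass to boundary values. This gives $\Phi(T^n\psi)\le T^n\Phi(\psi)$ whenever $\psi$ and $\Phi(\psi)$ are integrable. Since $Q^n\le T^n$ and $T$ preserves mass,
\[
\int\Phi(3DQ^nf'')\le3\int_{\{f>n\}}f\log(3\sqrt Nf)\le C\int_{\{f>n\}}f\log f\longrightarrow0 .
\]

The third term is at most $C(Db_n)^{5/4}$, which is bounded in $L^{6/5}$ by \eqref{eq:Ls}. Since $f_N$ has variance $1$, the Cauchy--Schwarz inequality and \eqref{eq:Ls} give
\[
\int_{|x|>R}(Db_n)^{5/4}\le\Big(\int_{|x|>R}f_N\Big)^{1/2}\Big(\int(Db_n)^{3/2}\Big)^{1/2}\le\frac CR .
\]
Finally, the negative part of $f_N\log f_N$ is at most $\min\{1,3f_N^{2/3}\}$, and $\int_{|x|>R}f_N^{2/3}\le C/R$ by H\"older's inequality.

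Thus the functions $f_N\log f_N$ are uniformly integrable, and their integrals over $\{|x|>R\}$ are uniformly small for large $R$. They converge to $\gamma\log\gamma$ in measure on bounded sets. Vitali's theorem gives $h(\nu_N)\to h(\gamma)$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection{Sharpness of the remainder}\label{sec:sharp}

Let $\rho$ be the uniform distribution on $\{1/4\le|t|\le1/2\}$, and define $\mu$ by
\[
F(z)=z-\frac1{2z}-\frac12G_\rho(z).
\]
Then $\mu$ is symmetric and compactly supported, with variance $1$. It is not singular, because $\Im F>0$ almost everywhere on the support of $\rho$.

\begin{proposition}
For this law, $\dtv(\nu_n,\gamma)\ge c\,n^{-1/2}\log n$ for all large $n$.
\end{proposition}

\begin{proof}
The function $F$ is odd. It is real analytic and increasing on $(0,1/4)$ and on $(1/2,\infty)$. By symmetry, $K(x)\ge1/x$ for $x>1/2$, so $F(1)\le0$. Hence $F$ has an increasing inverse branch $\psi:[0,\infty)\to[1,\infty)$. For $x\ge1$ we have
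\[
F(x)^2=x^2-2+O(x^{-2}),\qquad F'(x)=1+x^{-2}+O(x^{-4}).
\]
The points $x_j=\psi^{\circ j}(0)$ therefore satisfy $x_j^2=2j+O(\log(j+1))$. For $u\in[0,1]$ we have $\psi^{\circ j}(u)\in[x_j,x_{j+1}]$, and so
\[
(\psi^{\circ j})'(u)=\prod_{i=1}^j\frac1{F'(\psi^{\circ i}(u))}\ge cj^{-1/2}\qquad(j\ge1).
\]

For $0<u\le1/8$ we have $-F(u)\ge1/(2u)-5$. Hence there is $c_0\in(0,1/8]$ such that $F(u)<-x_r$ whenever $r\ge1$ and $0<u<c_0r^{-1/2}$. For $1\le j<n$, put
\[
E_j=\psi^{\circ j}\big((0,c_0(n-j)^{-1/2})\big)\subset(x_j,x_{j+1}).
\]
These intervals are disjoint, and $|E_j|\ge c\,(j(n-j))^{-1/2}$.

The orbit of a point of $E_j$ stays in $[1,\infty)$ before time $j$. It lies in $(0,1/8)$ at time $j$, and in $(-\infty,-1)$ from time $j+1$ to time $n$. So $1/F_n$ extends analytically across $E_j$ with real values, and $\mu^{\rhd n}(E_j)=0$.

If $n/2\le j\le n-C\log n$ with $C$ large, then $0<2n-x^2\le C'(n-j)$ on $E_j$. Consequently
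\[
\dtv(\nu_n,\gamma)\ge\sum_j\gamma_n(E_j)\ge c\sum_{n/2\le j\le n-C\log n}\frac1{\sqrt j\,(n-j)}\ge c\,\frac{\log n}{\sqrt n}.\qedhere
\]
\end{proof}

Since $m_3=0$, this completes the proof of Theorem \ref{thm:exact}. The intervals $\pm E_j/\sqrt n$ become dense in $[-\sqrt2,\sqrt2]$. So in this example the densities do not converge uniformly on any subinterval, in contrast with the free case.

\subsection{Stable limits}

Theorem \ref{thm:tv} does not extend to all stable limits. Let $0<\alpha<1$, and let $\mu$ be symmetric with $\mu(\{|x|>t\})\sim t^{-\alpha}$. Suppose that its absolutely continuous part is non-zero and compactly supported. By \cite[Theorem 1.3]{AW}, the laws $\nu_n=D_{n^{-1/\alpha}}\mu^{\rhd n}$ converge weakly to a law $\nu$ with
\[
F_\nu(z)=\big(z^\alpha+ce^{i\pi\alpha/2}\big)^{1/\alpha},\qquad c>0 .
\]
This function extends continuously to $\R$ with values in $\C^+$, so $\nu$ is absolutely continuous. By Lemma \ref{lem:support}, however, $\nu_n$ is carried by a set of Lebesgue measure at most $Cn^{1-1/\alpha}$, which tends to zero. Hence $\dtv(\nu_n,\nu)\to1$, although $\mu$ is not singular.

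\end{document}
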